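\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}

\title{A short proof of the matrix product formula\\ for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the formula of Cantini, de Gier and Wheeler which
expresses Macdonald polynomials as traces of $t$-deformed bosonic operators. Up to
simple factors, these operators are consecutive differences of partial sums which obey
one uniform exchange relation. The Zamolodchikov--Faddeev algebra follows from that
relation by two subtractions, with no $R$-matrix or Yang--Baxter equation. The same
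exchange mechanism shows that the traces are eigenfunctions of Macdonald's difference
operator, so the symmetric formula is obtained without non-symmetric Macdonald
polynomials. We recover the formula for all partitions, with its normalisation and its
refinement to compositions.
\end{abstract}

\section{Introduction}

The Macdonald polynomials $P_\lambda(x_1,\dots,x_n;q,t)$ are the symmetric polynomial
eigenfunctions of a $q$-difference operator \cite{MacdBook}. Cantini, de Gier and Wheeler
\cite{CdGW} discovered that they can be written as traces of products of operators on a
bosonic Fock space. At $x_i=1$ these are the operators with which Prolhac, Evans and
Mallick \cite{PEM} solved the multi-species exclusion process on a ring.

The original proof has two main steps. The first shows that the operators satisfy the
Zamolodchikov--Faddeev (ZF) algebra. This is deduced from the Yang--Baxter ($RLL$)
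relation for an operator-valued matrix, see also \cite{IKO}, which is proved by adding one
boson at a time with the help of auxiliary operators and an insertion lemma left to direct
verification. The second step identifies the traces, using the deformed
Knizhnik--Zamolodchikov equations \cite{KT} and the symmetrisation of non-symmetric
Macdonald polynomials.

Several other routes have since been found. Garbali, de Gier and Wheeler \cite{GdGW}
obtain a more general $RLL$ relation as a homomorphic image of Jimbo's solution. Kuniba,
Okado and Scrimshaw \cite{KOS} derive the ZF algebra from the Yang--Baxter equation for
the stochastic $R$-matrices of \cite{KMMO}. Borodin and Wheeler \cite{BW} combine the
Yang--Baxter algebra with a bijection to construct all non-symmetric Macdonald polynomials.
Corteel, Mandelshtam and Williams \cite{CMW} verify the Knizhnik--Zamolodchikov equations
combinatorially for multiline queues, whose generating functions are matched with traces
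in \cite{KOS}. Thus the exchange relations have come either from an $RLL$ relation or from
an analysis of queues, and the identification with $P_\lambda$ has gone through the
non-symmetric theory.

In this paper we shorten both steps. The main observation is the telescoping identity
\eqref{eq:telescope}. It reduces the whole ZF algebra to the single relation
\eqref{eq:DD}, which takes one line to prove. We then apply Macdonald's operator directly
to the trace. The only result quoted in the proof of the symmetric formula is the
eigenvalue characterisation of $P_\lambda$.

The remaining ingredients are not new. Lemma~\ref{le:merge} is a form of colour merging,
and sums which telescope like \eqref{eq:telescope} are responsible for the stochasticity
of coloured vertex weights \cite{KMMO,BWcol}. Lemmas~\ref{le:twist} and~\ref{le:norm}
follow the arguments of \cite{CdGW}, Lemma~\ref{le:bethe} is a calculation of the kind
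used in the algebraic Bethe Ansatz \cite{Fad}, and the last step of Theorem~\ref{th:nonsym}
is that of \cite{KT}. A different family of traces was shown to diagonalise Macdonald's
operators by Etingof and Kirillov \cite{EK}.

\subsection{Deformed bosons}

We work over $\mathbb{Q}(t)((q))$, which contains $\mathbb{Q}(q,t)$. The Fock space
consists of the finite linear combinations of $\ket0,\ket1,\dots$, and we put $\ket{-1}=0$
and
\[
a\ket m=\ket{m-1},\qquad a^\dag\ket m=(1-t^{m+1})\ket{m+1},\qquad
N\ket m=m\ket m,\qquad k=t^N .
\]
This is the Fock representation of \cite{CdGW} with each $\ket m$ divided by
$\prod_{i\le m}(1-t^i)^{1/2}$, a change of basis which does not affect traces. We have
\begin{equation}\label{eq:bosons}
ak=tka,\qquad a^\dag a=1-k .
\end{equation}
Since $a$ is surjective, it may be cancelled from the right of an operator identity.

\subsection{The Demazure operator}

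On polynomials in $x$ and $y$, possibly with operator coefficients, define
\begin{equation}\label{eq:T}
Tf=tf-\frac{tx-y}{x-y}\big(f(x,y)-f(y,x)\big)
=\frac{(tx-y)f(y,x)+(1-t)\,y\,f(x,y)}{x-y}.
\end{equation}
This operator commutes with multiplication by $xy$, and with left or right multiplication
by constant operators. We need three standard properties:
\begin{equation}\label{eq:Tfacts}
Tf=tf\ \text{ if $f$ is symmetric},\qquad f+Tf\ \text{ is symmetric},\qquad T\,x\,T=t\,y .
\end{equation}
The first two are read off from \eqref{eq:T}, and together they give $T(T+1-t)=t$. In
particular $T$ is invertible. The third follows because $xT=(T+1-t)\,y$, again by
\eqref{eq:T}.

\subsection{Macdonald polynomials}

Partitions and compositions have $n$ parts, some of which may be zero. We write $\lambda'$
for the conjugate of a partition $\lambda$, and $S_n\cdot\lambda$ for the set of its
distinct rearrangements. Macdonald's operator is
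\begin{equation}\label{eq:M}
\mathcal{M}f=\sum_{l=1}^n c_l\,f(x_1,\dots,qx_l,\dots,x_n),\qquad
c_l=\prod_{j\ne l}\frac{tx_l-x_j}{x_l-x_j}.
\end{equation}
By \cite[Ch.~VI, \S\S3--4]{MacdBook}, the $P_\lambda$ are a basis of the symmetric
polynomials, the coefficient of $x^\lambda$ in $P_\lambda$ is $1$, and
\begin{equation}\label{eq:eigen}
\mathcal{M}P_\lambda=\Big(\sum_{i=1}^n q^{\lambda_i}t^{n-i}\Big)P_\lambda .
\end{equation}
These eigenvalues are distinct, so \eqref{eq:eigen} determines $P_\lambda$ among symmetric
polynomials up to a scalar.

\section{Matrix product and Zamolodchikov--Faddeev algebra}

\subsection{The matrix product}

The operators $A_0(x),\dots,A_r(x)$ and $H$ of rank $r$ are defined recursively, starting
from $A_0=1$ and $H=0$ on a one-dimensional space in rank $0$. For $r\ge1$, denote the
operators of the previous rank by
\[
B_j(x)=A^{(r-1)}_{j-1}(x),\qquad 1\le j\le r .
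\]
Tensor their space with $r-1$ new Fock spaces, carrying $a_j,a_j^\dag,k_j,N_j$ for
$2\le j\le r$. Put $a_1=a_1^\dag=1$ and $k_1=0$, so that \eqref{eq:bosons} also holds for
$j=1$. With
\[
K_i=k_{i+1}\cdots k_r,\qquad C_i(x)=\sum_{j=1}^i a_jB_j(x),
\]
we set
\begin{equation}\label{eq:A}
A_0(x)=C_r(x),\qquad A_i(x)=xG_i(x),\qquad
G_i(x)=K_i\big(B_i(x)+a_i^\dag C_{i-1}(x)\big)\quad(1\le i\le r),
\end{equation}
\[
H=H^{(r-1)}+\sum_{j=2}^r(j-1)N_j,\qquad S=q^H .
\]
These are the recursions $\mathbb{A}^{(r)}=\tilde L^{(r)}\mathbb{A}^{(r-1)}$ and
$S^{(r)}=s^{(r)}S^{(r-1)}$ of \cite{CdGW}, written in components.

For $\mu\in\{0,\dots,r\}^n$ and a partition $\lambda$ with $\lambda_1\le r$, let
\begin{equation}\label{eq:F}
F_\mu=\Tr\big[A_{\mu_1}(x_1)\cdots A_{\mu_n}(x_n)S\big],\qquad
\Omega_\lambda=\prod_{1\le i<j\le r}\frac1{1-q^{j-i}t^{\lambda'_i-\lambda'_j}} .
\end{equation}
The eigenspaces of $H$ are finite dimensional, so $F_\mu$ is a well defined polynomial in
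$x_1,\dots,x_n$ whose coefficients are power series in $q$. Our aim is the formula
\[
\Omega_\lambda P_\lambda=\sum_{\mu\in S_n\cdot\lambda}F_\mu .
\]

\subsection{Exchange relations}

An ordered family of operator-valued polynomials $B_j(x)$ satisfies the ZF algebra if
\begin{equation}\label{eq:ZF}
B_j(x)B_j(y)=B_j(y)B_j(x),\qquad
T\big[B_j(x)B_i(y)\big]=B_i(x)B_j(y)\quad(i<j).
\end{equation}
These relations behave well under summation.

\begin{lemma}\label{le:merge}
Let the $B_j$ satisfy \eqref{eq:ZF}, and let $z_j$ be constant operators which commute
with each other and with all the $B$'s. Fix $m$, and put $U=\sum_{j\le m}z_jB_j$ and
$V=\sum_{j>m}z_jB_j$. Then $U(x)U(y)=U(y)U(x)$, and for any scalar $\gamma$
\begin{equation}\label{eq:merge}
T\big[\big(U(x)+\gamma V(x)\big)U(y)\big]=U(x)\big(tU(y)+\gamma V(y)\big).
\end{equation}
\end{lemma}

\begin{proof}
The product $U(x)U(y)$ is a combination of the symmetric expressions $B_j(x)B_j(y)$ and
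$(1+T)[B_j(x)B_i(y)]$, $i<j$. It is therefore symmetric, and $T$ multiplies it by $t$.
Applying \eqref{eq:ZF} term by term gives $T[V(x)U(y)]=U(x)V(y)$.
\end{proof}

\subsection{A rank 2 example}

In rank $1$ we have $A_0=1$ and $A_1=x$. Rank $2$ involves one boson, with
\[
A_0=1+xa,\qquad A_1=xk,\qquad A_2=x(x+a^\dag),\qquad S=q^N .
\]
For $\lambda=(2,0)$ this gives
\[
F_{20}+F_{02}=(x_1^2+x_2^2)\Tr q^N+x_1x_2\Tr\big[(a^\dag a+aa^\dag)q^N\big]
=\frac1{1-q}\Big(x_1^2+x_2^2+\frac{(1+q)(1-t)}{1-qt}\,x_1x_2\Big),
\]
which is $\Omega_\lambda P_\lambda$. Notice also that $(x+a^\dag)a=(1+xa)-k$. The next
section rests on the general form of this identity.

\section{Exchange relations for general rank}

\subsection{Solution of the ZF algebra}

\begin{prop}\label{pr:ZF}
For every $r$, the operators $A_0,\dots,A_r$ satisfy \eqref{eq:ZF}.
\end{prop}

\begin{proof}
The case $r=0$ is trivial, so assume by induction that $B_1,\dots,B_r$ satisfy
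\eqref{eq:ZF}. Each of $A_0,G_1,\dots,G_r$ is a combination of the $B_j$ with mutually
commuting coefficients. Lemma~\ref{le:merge} therefore gives $A_i(x)A_i(y)=A_i(y)A_i(x)$.

For the other relations put $D_i=K_iC_i$, so that $D_0=0$ and $D_r=A_0$. From
$a_i^\dag a_i=1-k_i$ we get
\begin{equation}\label{eq:telescope}
G_i\,a_i=K_i\big(C_i-k_iC_{i-1}\big)=D_i-D_{i-1}.
\end{equation}
We claim that
\begin{equation}\label{eq:DD}
T\big[D_j(x)D_i(y)\big]=t\,D_i(x)D_j(y),\qquad 0\le i\le j\le r .
\end{equation}
This is trivial for $i=0$. For $i\ge1$ take $U=C_i$ and $V=C_j-C_i$. Both commute with
$K_j$, while $UK_i=K_iU$ and $VK_i=tK_iV$. Hence \eqref{eq:merge} with $\gamma=t$ gives
\[
T\big[D_j(x)D_i(y)\big]=K_iK_j\,T\big[\big(U(x)+tV(x)\big)U(y)\big]
=t\,K_iK_j\,C_i(x)C_j(y)=t\,D_i(x)D_j(y).
\]

Now subtract the case $(i-1,j)$ of \eqref{eq:DD} from the case $(i,j)$, and use
\eqref{eq:telescope}. The factor $a_i$ commutes with $D_j$, so it can be moved to the
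right and cancelled:
\begin{equation}\label{eq:DG}
T\big[D_j(x)G_i(y)\big]=t\,G_i(x)D_j(y),\qquad 1\le i\le j\le r .
\end{equation}
For $i<j$, subtract in the same way the case $(i,j-1)$ of \eqref{eq:DG} from the case
$(i,j)$:
\[
T\big[G_j(x)\,a_j\,G_i(y)\big]=t\,G_i(x)G_j(y)\,a_j .
\]
The $j$th boson enters $G_i$ only through the overall factor $k_j$, so $a_jG_i=tG_ia_j$.
Cancelling $ta_j$ and multiplying by $xy$, we obtain $T[A_j(x)A_i(y)]=A_i(x)A_j(y)$ for
$1\le i<j$.

Finally, apply the operator $Tx$ to the case $j=r$ of \eqref{eq:DG}. Since $TxT=ty$, the
result is $t\,A_0(x)A_i(y)=t\,T[A_i(x)A_0(y)]$, which is the remaining relation.
\end{proof}

\begin{remark}
We do not need the $RLL$ relation, but it follows from the same calculation. In the
notation of \cite{CdGW}, equation \eqref{eq:ZF} reads $\check R(x,y)\,b(x,y)=b(y,x)$ for
the array $b_{ij}=B_i(x)B_j(y)$. The proof uses the $B_j$ only through this array, so it
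applies to any scalar polynomial solution $b$ and shows that
\[
\check R^{(r)}(x,y)\big[\tilde L(x)\otimes\tilde L(y)\big]\,b
=\big[\tilde L(y)\otimes\tilde L(x)\big]\check R^{(r-1)}(x,y)\,b .
\]
The solutions whose only non-zero entries are $b_{ii}=1$, or $(b_{ji},b_{ij})=(1,t)$, or
$(b_{ji},b_{ij})=(x,y)$, where $i<j$, form a basis over the rational functions. So $b$ may
be dropped. Deleting row $1$ of $\tilde L^{(r)}$ gives the square matrix $L^{(r-1)}$, and
with it \cite[Theorem~1]{CdGW}.
\end{remark}

\subsection{The twist}

\begin{lemma}\label{le:twist}
If $X$ is a product of $A$'s, then $\Tr[A_i(qx)XS]=q^i\Tr[XA_i(x)S]$.
\end{lemma}

\begin{proof}
Give $x$ degree $1$, and give an operator degree $d$ if it raises the eigenvalue of $H$ by
$d$. Then $a_j$, $a_j^\dag$ and $K_j$ have degrees $1-j$, $j-1$ and $0$. By induction $B_j$
has degree $j-1$, so the $C_j$ have degree $0$ and $A_i$ has degree $i$. The coefficient
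$W$ of $x^m$ in $A_i$ therefore raises $H$ by $i-m$. Cyclicity of the trace on the finite
dimensional eigenspaces of $H$ gives $\Tr[WXS]=q^{i-m}\Tr[XWS]$. Multiply by $(qx)^m$ and
sum over $m$.
\end{proof}

\section{Normalisation}

For a composition $\mu$ put $\mu^*_i=\max(\mu_i-1,0)$ and
$x_{[\mu]}=\prod_{i:\,\mu_i>0}x_i$, so that $x^\mu=x_{[\mu]}x^{\mu^*}$. Let $\ell_{ij}$ be
the coefficient of $B_j$ in $A_0$ if $i=0$, and in $G_i$ if $i\ge1$. Factorising the trace
over the new and the old Fock spaces, we find
\begin{equation}\label{eq:transition}
F_\mu=x_{[\mu]}\sum_\nu\tau_{\mu\nu}F^{(r-1)}_\nu,\qquad
\tau_{\mu\nu}=\Tr\Big[\ell_{\mu_1,\nu_1+1}\cdots\ell_{\mu_n,\nu_n+1}
\prod_{j=2}^rq^{(j-1)N_j}\Big].
\end{equation}
The operator $\ell_{ij}$ changes $N_p$ by $\delta_{ip}-\delta_{jp}$, and it vanishes for
$0<i<j$. Hence $\tau_{\mu\nu}\ne0$ requires that $\nu$ is a rearrangement of $\mu^*$, and
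that $\mu_i\ge\nu_i+1$ whenever $\mu_i>0$.

\begin{lemma}\label{le:norm}
For $\mu,\kappa\in S_n\cdot\lambda$, the coefficient of $x^\kappa$ in $F_\mu$ is
$\delta_{\mu\kappa}\Omega_\lambda$.
\end{lemma}

\begin{proof}
List the variables in an order along which $\kappa_i$ weakly decreases, and use the
corresponding lexicographic order on monomials. We show by induction on $r$ that
\[
F_\mu=\delta_{\mu\kappa}\,\Omega_\lambda\,x^\kappa+\text{monomials smaller than }x^\kappa,
\]
the case $r=0$ being trivial. The same list serves for $\kappa^*$, so the hypothesis
applies to each $F_\nu^{(r-1)}$ occurring in \eqref{eq:transition}. Moreover
$x_{[\mu]}\le x_{[\kappa]}$. Thus no monomial of $F_\mu$ exceeds $x^\kappa$, and $x^\kappa$
arises only if $x_{[\mu]}=x_{[\kappa]}$ and $\nu=\kappa^*$. In that case
$\tau_{\mu\nu}\ne0$ forces $\mu_i\ge\kappa_i$ for all $i$, and so $\mu=\kappa$. Since
$\ell_{01}=1$ and $\ell_{ii}=K_i$,
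\[
\tau_{\kappa\kappa^*}=\prod_{j=2}^r\Tr\big[k^{\#\{i:\,0<\kappa_i<j\}}q^{(j-1)N}\big]
=\prod_{j=2}^r\frac1{1-q^{j-1}t^{\lambda'_1-\lambda'_j}}
=\frac{\Omega_\lambda}{\Omega^{(r-1)}_{\lambda^*}},
\]
where we used $(\lambda^*)'_i=\lambda'_{i+1}$. This completes the induction.
\end{proof}

\section{Macdonald polynomials}

\subsection{Symmetric polynomials}

Introduce scalar variables $z_0,\dots,z_r$ and put
\[
A(x)=\sum_{i=0}^rz_iA_i(x),\qquad U_m(x)=\sum_{i=0}^mz_iA_i(x).
\]
By Proposition~\ref{pr:ZF} and Lemma~\ref{le:merge} the operators $A(x_j)$ commute. Write
$\Pi=\prod_{j=1}^nA(x_j)$ and $\Pi_l=\prod_{j\ne l}A(x_j)$. The coefficients $c_l$ of
Macdonald's operator appear when $U_m$ is moved through such a product.

\begin{lemma}\label{le:bethe}
Let $U=U_m$ and $\tilde A=A+(t-1)U$. Then
\begin{equation}\label{eq:bethe}
\tilde A(x_1)\cdots\tilde A(x_n)=\Pi+(t-1)\sum_{l=1}^nc_l\,\Pi_l\,U(x_l).
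\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By \eqref{eq:merge} with $\gamma=1$
and \eqref{eq:T},
\[
U(x)\tilde A(y)=T\big[A(x)U(y)\big]
=\frac{tx-y}{x-y}\,A(y)U(x)+\frac{(t-1)y}{y-x}\,A(x)U(y).
\]
The right hand side of \eqref{eq:bethe}, multiplied on the right by $\tilde A(y)$, is
therefore
\[
\Pi A(y)+(t-1)\sum_{l}c_l\,\frac{tx_l-y}{x_l-y}\,\Pi_lA(y)U(x_l)
+(t-1)\Big(1+\sum_lc_l\,\frac{(t-1)y}{y-x_l}\Big)\Pi\,U(y).
\]
The last bracket equals $\prod_j(ty-x_j)/(y-x_j)$: as functions of $y$, both are bounded
at infinity, have the same simple poles and residues, and equal $1$ at $y=0$. This gives
\eqref{eq:bethe} for $n+1$ variables, with $x_{n+1}=y$.
\end{proof}

We can now prove the matrix product formula, \cite[Theorem~3]{CdGW}.

\begin{thm}\label{th:sym}
For every $n$, every $r$ and every partition $\lambda$ with $\lambda_1\le r$,
\[
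\Omega_\lambda\,P_\lambda(x_1,\dots,x_n;q,t)
=\sum_{\mu\in S_n\cdot\lambda}\Tr\big[A_{\mu_1}(x_1)\cdots A_{\mu_n}(x_n)S\big].
\]
\end{thm}

\begin{proof}
Call the right hand side $\mathcal P_\lambda$. It is the coefficient of
$z_\lambda=z_{\lambda_1}\cdots z_{\lambda_n}$ in $Z=\Tr[\Pi S]$, and so it is symmetric in
$x_1,\dots,x_n$. Put $Z_m=\sum_lc_l\Tr[\Pi_lU_m(x_l)S]$ and $Z_{-1}=0$. Commutativity and
Lemma~\ref{le:twist} give
\[
\mathcal MZ=\sum_lc_l\Tr\big[A(qx_l)\,\Pi_l\,S\big]
=\sum_{m=0}^rq^m\sum_lc_l\Tr\big[\Pi_l\,z_mA_m(x_l)\,S\big]
=\sum_{m=0}^rq^m(Z_m-Z_{m-1}).
\]
Now $\tilde A$ is obtained from $A$ by multiplying $z_0,\dots,z_m$ by $t$. If $\lambda$
has $p$ parts of size at most $m$, Lemma~\ref{le:bethe} therefore shows that the
coefficient of $z_\lambda$ in $Z_m$ is
\[
\frac{t^p-1}{t-1}\,\mathcal P_\lambda=\sum_{i:\,\lambda_i\le m}t^{n-i}\,\mathcal P_\lambda .
\]
It follows that
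$\mathcal M\mathcal P_\lambda=\big(\sum_iq^{\lambda_i}t^{n-i}\big)\mathcal P_\lambda$. By
\eqref{eq:eigen}, $\mathcal P_\lambda$ is a multiple of $P_\lambda$. The multiple is the
coefficient of $x^\lambda$, which is $\Omega_\lambda$ by Lemma~\ref{le:norm}.
\end{proof}

\subsection{Non-symmetric polynomials}

The individual traces are identified just as quickly. Let $T_i$ denote $T$ acting on
$(x_i,x_{i+1})$, which is $t^{1/2}$ times the generator used in \cite{CdGW}, and let
\[
(\omega f)(x_1,\dots,x_n)=f(qx_n,x_1,\dots,x_{n-1}),\qquad
Y_i=T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}.
\]
We recall the definition of the non-symmetric Macdonald polynomial $E_\delta$ for a weakly
increasing composition $\delta$, from \cite{Cher} in the normalisation of
\cite[\S2]{BW}. The polynomial solutions of
\begin{equation}\label{eq:Y}
Y_iE=q^{\delta_i}\,t^{\#\{j>i:\,\delta_j=\delta_i\}-\#\{j<i:\,\delta_j=\delta_i\}}\,E,
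\qquad 1\le i\le n,
\end{equation}
form a one-dimensional space, and $E_\delta$ is the solution in which $x^\delta$ has
coefficient $1$. The polynomials $f_\mu$ of \cite{CdGW} are determined by
$f_\delta=E_\delta$ and $T_if_\mu=f_{s_i\mu}$ for $\mu_i>\mu_{i+1}$, where $s_i$ exchanges
the parts in positions $i$ and $i+1$.

\begin{thm}\label{th:nonsym}
For every $\mu\in S_n\cdot\lambda$ with $\lambda_1\le r$,
\[
\Omega_\lambda\,f_\mu(x_1,\dots,x_n)=\Tr\big[A_{\mu_1}(x_1)\cdots A_{\mu_n}(x_n)S\big].
\]
\end{thm}

\begin{proof}
Proposition~\ref{pr:ZF} and Lemma~\ref{le:twist} give
\[
T_iF_\mu=\begin{cases}F_{s_i\mu},&\mu_i>\mu_{i+1},\\ tF_\mu,&\mu_i=\mu_{i+1},\end{cases}
\qquad\quad
\omega F_{\mu_n,\mu_1,\dots,\mu_{n-1}}=q^{\mu_n}F_\mu .
\]
So it suffices to treat the weakly increasing rearrangement $\delta$. When $Y_i$ acts on
$F_\delta$, the inverse generators carry the part $\delta_i$ to the front, with a factor
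$t^{-1}$ for each equal part passed. Then $\omega$ sends it to the end with a factor
$q^{\delta_i}$, and $T_{n-1},\dots,T_i$ return it to position $i$, with a factor $t$ for
each equal part passed. Thus $F_\delta$ solves \eqref{eq:Y}, and
$F_\delta=\Omega_\lambda E_\delta$ by Lemma~\ref{le:norm}.
\end{proof}

\section{Conclusion}

The matrix product formula follows from the two boson relations \eqref{eq:bosons} and the
two-term exchange identity \eqref{eq:merge}. With $\gamma=t$ that identity carries the ZF
algebra from one rank to the next, and with $\gamma=1$ it produces Macdonald's operator.
It would be interesting to know whether a telescoping argument applies equally to the
two-parameter deformation of the $L$-matrix in \cite{GdGW}.

\end{document}
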